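\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\polyloglog}{polyloglog}

\title{Signed Thin Trees, Perfect Matchings,\\ and the Fan--Raspaud Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is an absolute constant $k_0$ such that every cyclically $k_0$-edge-connected cubic graph has three perfect matchings with no common edge. One of the three may be prescribed. Thus the Fan--Raspaud conjecture holds above a fixed cyclic connectivity, whatever the size of the graph. The conjecture for small cyclic connectivity remains open.

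The proof uses the thin trees of Anari and Oveis Gharan, in the strong form recently obtained by OpenAI. Cubic graphs have no useful thin trees. We replace the graph by a bounded family of highly connected bipartite graphs, whose cuts are dominated by those of the original once the edges of a $2$-factor are given large weight. From thin trees in these graphs we assemble a set of edges that is thin for both cuts and signed cuts, and that meets every cyclic cut crossed at most twice by the $2$-factor. Thinness yields a second matching that avoids this set, and the avoided edges yield the third.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A perfect matching of a cubic graph uses one third of the edges, and every bridgeless cubic graph has one. How different from each other can a few perfect matchings be? The Berge--Fulkerson conjecture \cite{Ful71} asks for six that cover every edge exactly twice. Any three of those six would have no common edge, and in 1994 Fan and Raspaud singled out this consequence.

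\begin{conjecture}[Fan and Raspaud \cite{FR94}]\label{conj:FR}
Every bridgeless cubic graph has perfect matchings $M,M',M''$ with $M\cap M'\cap M''=\emptyset$.
\end{conjecture}

The conjecture is immediate for $3$-edge-colorable graphs. M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS14} proved it for graphs that have a $2$-factor with at most two odd cycles. They had earlier proposed the weaker conjecture that some two perfect matchings have no odd cut in their intersection \cite{MS05}. Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa \cite{KMZ23} proved a still weaker statement: deleting some two perfect matchings leaves a bipartite graph. If more than three matchings are allowed, then $O(\log n)$ suffice in a graph with $n$ vertices; see \cite{Maz13}. We know of no constant bound.

The usual measure of connectivity in this subject is cyclic connectivity. A cut is \emph{cyclic} if both of its sides contain a cycle. A graph is \emph{cyclically $k$-edge-connected} if every cyclic cut has at least $k$ edges. Jaeger and Swart \cite{JS80} conjectured that cyclically $7$-edge-connected cubic graphs are $3$-edge-colorable. To our knowledge this is open with any constant in place of $7$. We also know of no earlier proof that a fixed cyclic connectivity forces Conjecture~\ref{conj:FR}, or even a bounded number of matchings with empty intersection.

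\paragraph{Thin Trees.}
Our main tool comes from work on the asymmetric traveling salesman problem. Write $\delta(S)$ for the set of edges with exactly one end in $S$.

\begin{definition}
A set $U$ of edges of a graph $H$ is \emph{$\epsilon$-thin} if $|U\cap\delta(S)|\le\epsilon|\delta(S)|$ for every vertex set $S$. A number $\alpha\ge1$ is a \emph{thinness bound for $n$} if, for every $\lambda>0$, every $\lambda$-edge-connected multigraph with at most $n$ vertices has an $(\alpha/\lambda)$-thin spanning tree.
\end{definition}

Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi \cite{AGMOS17} obtained the thinness bound $O(\log n/\log\log n)$ by random sampling. Anari and Oveis Gharan \cite{AO15} went far below what sampling gives. Their idea was to pass to a surrogate, a \emph{shortcut matrix}, that is dominated by the graph on every cut and in which enough edges have small effective resistance for a Kadison--Singer theorem \cite{MSS15} to apply. A recent manuscript of OpenAI builds on their method and removes the dependence on $n$.

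\begin{theorem}\label{thm:thin}
\begin{enumerate}
\item[(a)] \textup{\cite{AO15}} There is a thinness bound for $n$ of size $\polyloglog(n)$.
\item[(b)] \textup{\cite{Ope26a}} There is an absolute constant that is a thinness bound for every $n$. The corresponding trees can be found in deterministic polynomial time \textup{\cite{Ope26b}}.
\end{enumerate}
\end{theorem}

\paragraph{Summary of our Contribution.}
We show that a thinness bound $\alpha$ implies Conjecture~\ref{conj:FR} for cubic graphs whose cyclic connectivity is at least a constant times $\alpha^{10}$. The cyclic connectivity of a large cubic graph is at most its girth, which is $O(\log n)$. So the sampling bound yields nothing here, and the method of \cite{AO15} is needed to obtain any statement at all.

\subsection{Thin Trees in Cubic Graphs}\label{sec:barriers}

Fix a perfect matching $M$ of a cubic graph $G=(V,E)$, and let $F=E\setminus M$ be the complementary $2$-factor. We plan to set aside some edges of $M$ and to find a second matching $M'$ that avoids them. A third matching can then use these edges to repair the odd cycles of $F$. The edges set aside must be sparse enough to be avoided, yet connect the cycles of $F$. This suggests a thin tree, but there are three obstacles.

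First, $G$ is at most $3$-edge-connected, so Theorem~\ref{thm:thin} says nothing about $G$ itself.

Second, thinness on cuts does not control perfect matchings. Suppose $V=X\cup Y$ is a partition with $Y$ independent and $|X|=|Y|+2$. Then $X$ spans exactly three edges, and every perfect matching contains one of them. We cannot set aside all three, although they need not form a cut. They are detected by a \emph{signed} cut: if $\phi$ is $1$ on $X$ and $-1$ on $Y$, they are the edges $uv$ with $\phi(u)+\phi(v)\ne0$.

Third, contracting the cycles of $F$ raises the connectivity, but erases every cut that splits a cycle. Some of those cuts matter for the third matching.

\subsection{Our Contribution}

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\alpha$ be a thinness bound for $n$. Let $G$ be a cyclically $k$-edge-connected cubic graph on $n$ vertices, where $k\ge c\,\alpha^{10}$. Then for every perfect matching $M$ of $G$ there are perfect matchings $M',M''$ such that
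\[M\cap M'\cap M''=\emptyset.\]
Moreover, $M\cap M'$ contains no nonempty cut of $G$.
\end{theorem}

For $k\ge2$ such a graph is bridgeless, so it has a perfect matching by Petersen's theorem. Combining Theorems~\ref{thm:thin} and \ref{thm:main} gives the following.

\begin{corollary}\label{cor:main}
There is an absolute constant $k_0$ such that Conjecture~\ref{conj:FR} holds for all cyclically $k_0$-edge-connected cubic graphs. The three matchings can be found in polynomial time.
\end{corollary}

Thus any counterexample has a cyclic cut of bounded size. The cyclic connectivity of a connected vertex-transitive cubic graph equals its girth \cite{NS95}, so the corollary covers all such graphs of girth at least $k_0$. If one uses only part (a) of Theorem~\ref{thm:thin}, the existence statement holds for cyclic connectivity $\polyloglog(n)$.

We do not prove Conjecture~\ref{conj:FR} in full. Our constant $k_0$ is very large, and the argument does not handle small cyclic cuts.

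\subsection{Main Components of the Proof}

\paragraph{Signed Thinness.}
The vector $\frac12\one_F$ satisfies the degree constraints of the perfect matching polytope. We perturb it to put a small weight on the edges of $M$ that are not set aside. Signed thinness is the dual condition that lets us do so while keeping all degrees equal to one. This step is modeled on the use of thin trees with Hoffman's circulation theorem in \cite{AGMOS17}. Finding a further matching from a fractional one whose weights depend on the earlier matchings goes back at least to Kaiser, Kr\'al' and Norine \cite{KKN06}.

\paragraph{Piece Graphs.}
We select edges in a surrogate that the original graph dominates, loosely resembling the shortcut matrix of \cite{AO15}. Our surrogates are obtained by contracting long paths of $F$ and keeping a bipartite subgraph. Domination holds only after the edges of $F$ receive a large weight. This is affordable because our perturbation is much smaller than the value $\frac12$ that these edges carry.

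\paragraph{Shares.}
No single surrogate sees all the relevant cuts, so we use many. The union of one thin tree from each need not be thin. We therefore first divide the edges into shares, one per surrogate, with bounded overlap. Each tree is then chosen to be thin in its own share, and the loss does not grow with the number of surrogates.

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts we use. Section~\ref{sec:overview} states the main technical theorem, and Section~\ref{sec:main} derives Theorem~\ref{thm:main} from it. Sections~\ref{sec:pieces} and \ref{sec:reserve} prove the technical theorem.

\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges. We delete loops created by contraction. For $x\in\R^E$ and $A\subseteq E$, write $x(A)=\sum_{e\in A}x_e$, and let $\one_A$ be the indicator vector of $A$. We write $\one_v\in\R^V$ for the indicator vector of a vertex $v$.

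\subsection{Background in Graph Theory}

\begin{fact}\label{fact:cuts}
Let $G$ be cubic and cyclically $k$-edge-connected.
\begin{enumerate}
\item[(a)] For every $S\subseteq V$ we have $|\delta(S)|\ge\min\{k,|S|,|V\setminus S|\}$.
\item[(b)] If a $2$-factor of $G$ has at least two cycles, each of them has length at least $k$.
\end{enumerate}
\end{fact}
\begin{proof}
If $S$ is nonempty and induces a forest, then $|\delta(S)|\ge3|S|-2(|S|-1)>|S|$. The same applies to $V\setminus S$, which gives (a). For (b), the vertex set of a cycle $C$ of the $2$-factor defines a cyclic cut with at most $|C|$ edges.
\end{proof}

A $2$-factor meets every cut in an even number of edges. We also use the following tree packing theorem.

\begin{theorem}[Nash-Williams \cite{NW61}, Tutte \cite{Tut61}]\label{thm:NW}
For an integer $r\ge1$, every $2r$-edge-connected graph has $r$ edge-disjoint spanning trees.
\end{theorem}

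\subsection{Polyhedral Facts}

Edmonds \cite{Edm65} proved that $x\in\R^E_{\ge0}$ is a convex combination of perfect matchings if and only if $x(\delta(v))=1$ for all $v$ and $x(\delta(S))\ge1$ for all $S$ of odd size. Only cyclic cuts need to be checked.

\begin{lemma}\label{lem:edmonds}
Let $G$ be cubic, and let $x\in\R^E_{\ge0}$ satisfy $x(\delta(v))=1$ for all $v$. Suppose $x(\delta(S))\ge1$ whenever $|S|$ is odd and $\delta(S)$ is cyclic. Then the support of $x$ contains a perfect matching.
\end{lemma}
\begin{proof}
Let $|S|$ be odd and $\delta(S)$ not cyclic. Since $|V|$ is even, after complementing we may assume that $S$ induces a forest. The smaller color class of this forest has at most $(|S|-1)/2$ vertices and covers all its edges. So the forest has $x$-weight at most $(|S|-1)/2$, and $x(\delta(S))\ge|S|-(|S|-1)=1$. Edmonds' theorem now applies.
\end{proof}

The next lemma is a case of the iterative relaxation theorem of Kir\'aly, Lau and Singh \cite{KLS12}. Appendix~\ref{app:rounding} gives a proof of the form that we need.

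\begin{lemma}\label{lem:rounding}
Let $x$ be a point of the base polytope of a matroid. Let $\mathcal A$ be a family of subsets of the ground set, with each element in at most three members, such that $x(A)\le1$ for all $A\in\mathcal A$. Then some basis has at most $6$ elements in every $A\in\mathcal A$.
\end{lemma}

\section{Overview of Our Approach}\label{sec:overview}

From now on $M$ is a perfect matching of the cubic graph $G$, and $F=E\setminus M$.

\subsection{Critical Cuts}

Both fractional matchings that we construct have value at least $\frac14$ on every edge of $F$. So a cut with four or more edges of $F$ never violates Lemma~\ref{lem:edmonds}. This leaves the following cuts.

\begin{definition}
A cut is \emph{critical} if it is cyclic and contains at most two edges of $F$.
\end{definition}

The set $T\subseteq M$ that we put aside must meet every critical cut. High connectivity of $T$ after contracting the cycles of $F$ does not guarantee this.

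\begin{example}\label{ex:hidden}
Let $C$ and $C'$ be cycles of $F$. Suppose that all edges of $T$ leaving $C'$ end on a short subpath $I$ of $C$, and that no other edge of $T$ ends on $I$. The cut around $V(C')\cup V(I)$ has two edges of $F$ and no edge of $T$. This can happen however many edges of $T$ leave $C'$. If we contract paths of $F$ instead of whole cycles, the same thing can happen inside one path.
\end{example}

\subsection{Main Technical Theorem}

Call $d\in\R^E_{\ge0}$ a \emph{difference length} if $d_{uv}=|\phi(u)-\phi(v)|$ for some $\phi\colon V\to\R$. Call it a \emph{sum length} if $d_{uv}=|\phi(u)+\phi(v)|$ for some such $\phi$. The indicator vector of a cut is a difference length. The obstruction in Section~\ref{sec:barriers} is a sum length.

\begin{theorem}[Main Technical]\label{thm:technical}
Let $\alpha$ be a thinness bound for $n$. There is a number $K\ge1$ with $K=O(\alpha^{10})$ for which the following holds. Let $G$ be a cyclically $30K$-edge-connected cubic graph on $n$ vertices. Let $M$ be a perfect matching such that $F=E\setminus M$ has at least two cycles. Then there is a set $T\subseteq M$ such that:
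\begin{enumerate}
\item[(i)] every critical cut contains at least three edges of $T$;
\item[(ii)] every difference length and every sum length $d$ satisfies
\begin{equation}\label{eq:thin}
d(T)\le\tfrac13\,d(M)+K\,d(F).
\end{equation}
\end{enumerate}
\end{theorem}

We call $T$ a \emph{reserve}. Note the asymmetry in \eqref{eq:thin}. The coefficient of $d(M)$ must be less than one, while that of $d(F)$ only has to be small compared with the cyclic connectivity.

\section{Proof of the Main Theorem}\label{sec:main}

We derive Theorem~\ref{thm:main} from Theorem~\ref{thm:technical}, choosing $c$ so that $k\ge30K$. If $F$ is a single cycle, its length is even, and its two perfect matchings serve as $M'$ and $M''$. So assume that $F$ has at least two cycles, and let $T$ be a reserve.

\subsection{A Matching that Avoids the Reserve}

\begin{lemma}\label{lem:circulation}
There is $g\in\R^E$ with $g(\delta(v))=0$ for every vertex $v$, such that
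\[
g_e=-1\ \ (e\in T),\qquad |g_e|\le\tfrac12\ \ (e\in M\setminus T),\qquad |g_e|\le\tfrac32K\ \ (e\in F).
\]
\end{lemma}
\begin{proof}
Let $c_e=\frac12$ on $M\setminus T$ and $c_e=\frac32K$ on $F$. Consider the compact convex set
\[
Z=\Big\{\sum_{e=uv\notin T}g_e(\one_u+\one_v)\ :\ |g_e|\le c_e\text{ for all }e\notin T\Big\}.
\]
It suffices to show that $Z$ contains the vector $p=\sum_{uv\in T}(\one_u+\one_v)$.

Fix $\phi\in\R^V$, and let $d$ be its sum length. Substituting $d(M)=d(T)+d(M\setminus T)$ in \eqref{eq:thin} and rearranging gives
\[
\langle\phi,p\rangle\le d(T)\le\tfrac12\,d(M\setminus T)+\tfrac32K\,d(F)=\max_{q\in Z}\langle\phi,q\rangle .
\]
So no hyperplane separates $p$ from $Z$.
\end{proof}

\begin{lemma}\label{lem:second}
There is a perfect matching $M'$ disjoint from $T$.
\end{lemma}
\begin{proof}
With $g$ from Lemma~\ref{lem:circulation}, put
\[
y=\one_M-\tfrac12\one_F+g,\qquad x=\tfrac12\one_F+\frac{y}{8K}.
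\]
We have $y(\delta(v))=0$, and hence $x(\delta(v))=1$, for every $v$. Also $y=0$ on $T$, $y\ge\frac12$ on $M\setminus T$, and $y\ge-2K$ on $F$. Therefore
\[
x_e=0\ \ (e\in T),\qquad x_e\ge\frac1{16K}\ \ (e\in M\setminus T),\qquad x_e\ge\frac14\ \ (e\in F).
\]

Let $\delta(S)$ be a cyclic cut. If it is not critical, it contains at least four edges of $F$, so $x(\delta(S))\ge1$. If it is critical, it contains at least $30K-2$ edges of $M$. Applying \eqref{eq:thin} to its indicator vector gives
\[
|(M\setminus T)\cap\delta(S)|\ge\tfrac23\,|M\cap\delta(S)|-2K\ge18K-\tfrac43\ge16K .
\]
So $x(\delta(S))\ge1$ in this case too. By Lemma~\ref{lem:edmonds}, the support of $x$ contains a perfect matching.
\end{proof}

\subsection{The Third Matching}

Let $M'$ be as in Lemma~\ref{lem:second}. Then $F'=E\setminus M'$ is a $2$-factor containing $T$. Put
\[
x'=\tfrac14(\one_F+\one_{F'}).
\]
This vector is nonnegative, has $x'(\delta(v))=1$ for all $v$, and vanishes on $M\cap M'$.

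A cyclic cut that is not critical contains at least four edges of $F$. A critical cut contains at least three edges of $T\subseteq F'$, and so, by parity, at least four edges of $F'$. Thus every cyclic cut has $x'$-weight at least one. Lemma~\ref{lem:edmonds} gives a perfect matching $M''$ disjoint from $M\cap M'$.

Finally, suppose a nonempty cut is contained in $M$. Both of its sides are unions of cycles of $F$, so it is critical. It therefore contains an edge of $T$ and is not contained in $M'$. This proves Theorem~\ref{thm:main}.\qed

\section{Construction of the Piece Graphs}\label{sec:pieces}

We now turn to Theorem~\ref{thm:technical}. Fix the parameters
\begin{equation}\label{eq:params}
\mu=\lceil612\alpha\rceil,\quad m=24\mu,\quad P=4m^2,\quad z=P^2,\quad L=2Pz,\quad K=1+2P^2(L+2).
\end{equation}
Then $K=O(\alpha^{10})$. The graph $G$ is cyclically $k$-edge-connected for $k=30K$, and $k\ge60L$. Orient each cycle of $F$, so that every edge of $F$ has a head.

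\subsection{Systems of Pieces}

\begin{definition}\label{def:system}
Let $b$ be an integer with $z\le b\le4mz$. A \emph{system of width $b$} is a partition of $V$ into directed paths of $F$, called \emph{pieces}, each with at least $mb$ and at most $L$ vertices. In each piece an initial segment with at most $b$ vertices is designated as its \emph{buffer}.
\end{definition}

To rule out Example~\ref{ex:hidden}, we will attach only a few selected edges to each buffer. A cut that splits pieces only at buffers can then be moved to the ends of the pieces at little cost. The next lemma provides enough systems to handle every critical cut in this way.

\begin{lemma}\label{lem:systems}
There is a family of at most $P^2$ systems such that, for any two edges of $F$, some system has the heads of both edges in buffers.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:cuts}(b), a cycle of $F$ has some length $\ell\ge k\ge Pz$. Let $q=\lfloor\ell/(Pz)\rfloor$, so that $qPz\le\ell<2qPz$. Divide the cycle into $qP$ consecutive blocks, each with between $z$ and $2z$ vertices. Label the blocks in order by the residues modulo $P$. Do this for every cycle.

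We make one system for each unordered pair of labels, allowing equal labels. Write the pair as $\{a,a+h\}$ with $0\le h\le P/2$.
\begin{itemize}
\item If $h\ge2m$, start a new piece at every block labeled $a$ or $a+h$. Its first block is its buffer. Each piece has at least $2m$ blocks, so we may take $b=2z$.
\item If $h<2m$, start a new piece at every block labeled $a$. Its first $h+1$ blocks form its buffer. Each buffer has at most $4mz$ vertices and each piece has at least $Pz=4m^2z$, so we may take $b=4mz$.
\end{itemize}
In both cases a piece has at most $P$ blocks, hence at most $L$ vertices. Also, every block labeled $a$ or $a+h$ lies in a buffer. Given two edges of $F$, use the labels of the blocks that contain their heads.
\end{proof}

\subsection{Bipartite Surrogates}

Index these systems by $j$, and let $b_j$ be the width of system $j$. Let $H_j$ be obtained from $G$ by contracting every piece of system $j$. We identify the edges of $H_j$ with the corresponding edges of $G$; they may belong to $M$ or to $F$.

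The graph $H_j$ has at least two vertices, and each has degree at most $L+2$. Both sides of a cut of $H_j$ contain at least $mb_j$ vertices of $G$, and $mb_j\le L\le k$. So $H_j$ is $mb_j$-edge-connected by Fact~\ref{fact:cuts}(a).

We use the familiar switching argument for maximum cuts to make sums behave like differences.

\begin{lemma}\label{lem:switch}
There is $\sigma_j\colon V\to\{-1,1\}$, alternating along every piece of system $j$, with the following property. The edges of $H_j$ whose ends in $G$ have opposite signs form an $(mb_j/2)$-edge-connected spanning subgraph $H_j^+$ of $H_j$.
\end{lemma}
\begin{proof}
Start with any signs that alternate along every piece. Suppose some cut of $H_j$ has fewer than $mb_j/2$ edges with opposite signs. Negate all signs on one side of that cut. The signs still alternate along pieces, and the number of edges of $H_j$ with opposite signs increases. So this can be repeated only finitely often.
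\end{proof}

\section{Construction of the Reserve}\label{sec:reserve}

\subsection{Shares}

\begin{lemma}\label{lem:shares}
There are edge sets $W_j\subseteq E(H_j^+)$ such that:
\begin{enumerate}
\item[(a)] $W_j$ is a $\mu$-edge-connected spanning subgraph of $H_j$;
\item[(b)] every edge of $G$ lies in at most $6$ of the sets $W_j$;
\item[(c)] every buffer of system $j$ is incident with at most $6$ edges of $W_j\cap M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:switch} and Theorem~\ref{thm:NW}, $H_j^+$ has $mb_j/4$ edge-disjoint spanning trees. Their average is a point $p^j$ of the spanning tree polytope of $H_j^+$ with all entries at most $4/(mb_j)$.

Take the direct sum, over all $j$ and all $i\in\{1,\dots,m/4\}$, of a copy of the graphic matroid of $H_j^+$. Its elements are the triples $(j,i,e)$ with $e\in E(H_j^+)$. The vector $x_{j,i,e}=p^j_e$ lies in its base polytope, and
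\[
\sum_i x_{j,i,e}\le\frac1{b_j}\qquad\text{for all $j$ and $e$.}
\]
We apply Lemma~\ref{lem:rounding} with two kinds of sets.
\begin{itemize}
\item For each $e\in E$, take all triples whose last entry is $e$. Their total weight is at most $\sum_j1/b_j\le P^2/z=1$.
\item For each $j$ and each buffer of system $j$, take all triples $(j,i,e)$ such that $e\in M$ has an end in that buffer. There are at most $b_j$ such edges, so the total weight is at most $1$.
\end{itemize}
Each triple lies in one set of the first kind and at most two of the second. So some basis has at most $6$ elements in each set.

This basis consists of $m/4=6\mu$ spanning trees of each $H_j^+$. Let $W_j$ be the union of the trees for system $j$. Properties (b) and (c) are immediate. Each of the $6\mu$ trees crosses every cut of $H_j$, and no edge is in more than $6$ of them. This gives (a).
\end{proof}

\subsection{Thin Trees Inside the Shares}

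\begin{lemma}\label{lem:trees}
For each $j$, the graph $W_j$ has $17$ edge-disjoint spanning trees whose union $U_j$ is $\frac1{18}$-thin in $W_j$.
\end{lemma}
\begin{proof}
We choose the trees one at a time, each $\frac1{306}$-thin in $W_j$. Removing at most $16$ such trees leaves more than half of every cut, so the remaining graph is $(\mu/2)$-edge-connected. It has at most $n$ vertices. It therefore has a spanning tree of thinness $2\alpha/\mu\le\frac1{306}$, and this tree is also $\frac1{306}$-thin in $W_j$. Finally, $17/306=1/18$.
\end{proof}

We define the reserve as
\[
T=M\cap\bigcup_jU_j .
\]
It remains to check the two properties in Theorem~\ref{thm:technical}.

\subsection{The Reserve Meets Every Critical Cut}

Let $\delta(S)$ be critical. By Lemma~\ref{lem:systems}, there is a system $j$ in which the heads of the at most two edges of $F\cap\delta(S)$ lie in buffers. Call the buffers containing these heads \emph{marked}. There are at most two.

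Call the part of a piece that follows its buffer its \emph{body}. Every body is nonempty and lies on one side of $S$, because none of its edges has its head in a buffer. A piece whose buffer is unmarked lies entirely on one side of $S$.

Let $S'$ be the union of the pieces whose bodies lie in $S$. Then $S\triangle S'$ is contained in the marked buffers, so it has at most $8mz\le L$ vertices. Since $|\delta(S)|\ge k$ and $G$ is cubic, both $S$ and $V\setminus S$ have at least $k/3>L$ vertices. Hence $S'$ is neither empty nor all of $V$. It defines a cut of $H_j$, which by Lemma~\ref{lem:trees} contains at least $17$ edges of $U_j$.

Along a cycle of $F$, membership in $S'$ changes between consecutive pieces only if membership in $S$ changes somewhere between their bodies. So $|F\cap\delta(S')|\le|F\cap\delta(S)|\le2$, and at least $15$ of these $17$ edges belong to $M$. By Lemma~\ref{lem:shares}(c), at most $12$ of those have an end in a marked buffer.

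Thus at least three edges of $T\cap\delta(S')$ have both ends outside $S\triangle S'$. They lie in $\delta(S)$, which proves property (i).

\subsection{The Reserve is Thin}

Let $d$ be the difference length or the sum length of $\phi\colon V\to\R$. Fix a system $j$. Put $\psi=\phi$ for a difference length, and $\psi(v)=\sigma_j(v)\phi(v)$ for a sum length. In both cases
\begin{equation}\label{eq:gauge}
d_{uv}=|\psi(u)-\psi(v)|
\end{equation}
for every edge $uv$ of the path forming a piece, and for every $uv\in W_j$. For a sum length this holds because all these edges have ends of opposite signs.

For a piece $Q$, let $\bar\psi(Q)$ be the value of $\psi$ at its first vertex, and let $d(Q)$ be the total length of the edges of this path. For an edge $e\in W_j$ joining pieces $Q$ and $Q'$, put $\bar d_e=|\bar\psi(Q)-\bar\psi(Q')|$. By \eqref{eq:gauge} and the triangle inequality,
\[
|d_e-\bar d_e|\le d(Q)+d(Q').
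\]
Each piece is incident with at most $L+2$ edges of $H_j$, and the pieces are disjoint paths of $F$. Summing gives
\begin{equation}\label{eq:domination}
\sum_{e\in W_j}|d_e-\bar d_e|\le(L+2)\,d(F).
\end{equation}
This is the sense in which $G$, with heavy weights on $F$, dominates the surrogate.

Apply the thinness of $U_j$ to the sets $\{Q:\bar\psi(Q)>\theta\}$ and integrate over $\theta\in\R$. This gives $\bar d(U_j)\le\frac1{18}\bar d(W_j)$. Using \eqref{eq:domination} on both sides,
\[
d(U_j)\le\tfrac1{18}\,d(W_j)+2(L+2)\,d(F).
\]
By Lemma~\ref{lem:shares}(b), $\sum_jd(W_j)\le6\,d(M)+6\,d(F)$. There are at most $P^2$ systems, so
\[
d(T)\le\sum_jd(U_j)\le\tfrac13\,d(M)+\Big(\tfrac13+2P^2(L+2)\Big)d(F)\le\tfrac13\,d(M)+K\,d(F).
\]
This is property (ii), and the proof of Theorem~\ref{thm:technical} is complete.\qed

\subsection{Algorithmic Aspects}

For constant $\alpha$, there are a constant number of systems. Lemma~\ref{lem:switch} takes at most $|E|$ switches, each found by a minimum cut computation. The rounding in Lemma~\ref{lem:shares} runs in polynomial time \cite{KLS12}, and the thin trees are supplied by \cite{Ope26b}. Once $T$ is known, $M'$ can be any perfect matching of $G-T$, and $M''$ any perfect matching of $G-(M\cap M')$. This proves the algorithmic part of Corollary~\ref{cor:main}.

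\appendix
\section{Missing Proof of Section~\ref{sec:prelim}}\label{app:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
We follow the method of \cite{KLS12}. Initially every set of $\mathcal A$ is \emph{live}. We move $x$ inside the base polytope, never changing an integral coordinate or the value $x(A)$ of a live set.

Suppose $x$ has $q>0$ fractional coordinates. If some live set contains between $1$ and $6$ of them, declare it no longer live. Its weight is at most $1$, so none of its coordinates equals $1$. It will therefore contain at most $6$ elements of the final basis.

Otherwise, every live set that contains a fractional coordinate contains at least $7$. There are at most $3q/7$ such sets. Consider the smallest face of the base polytope containing $x$. By the standard uncrossing argument, its affine hull is obtained by fixing the integral coordinates and imposing $x(C_i)=\operatorname{rank}(C_i)$ along a chain $\emptyset=C_0\subset C_1\subset\dots\subset C_r$.

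Each difference $C_i\setminus C_{i-1}$ has integral weight, so it contains either no fractional coordinate or at least two. Hence the face has dimension at least $q/2>3q/7$. Some line through $x$ in its affine hull therefore preserves the weight of every live set. Move along this line until $x$ reaches a smaller face.

Each step removes a live set or lowers the dimension of the face. So the process ends at an integral point, which is the indicator vector of a basis. A set that is still live contains at most one element of this basis.
\end{proof}

\end{document}
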